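\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\reals}{{\bf R}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Lower bounds for the spectral function via moments]
{Lower bounds for the spectral function in negative curvature via high
moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Jakobson--Polterovich lower bounds for the
spectral function and for the local Weyl remainder on compact negatively
curved manifolds. Thermodynamic formalism is replaced by an integration
in polar coordinates, and the Dirichlet box principle by a moment
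inequality. The estimate obtained is stronger: the exponent of the
logarithm, previously given by a topological pressure, becomes $1/2$ on
every such manifold.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Spectral function and error terms}
Throughout, $X$ is a closed connected Riemannian manifold of dimension
$n\ge2$ with negative sectional curvature. Denote by
$0=\lambda_0<\lambda_1\le\dots$ the eigenvalues of its Laplacian and by
$\phi_i$ real orthonormal eigenfunctions. The spectral function is
$$
N_{x,y}(\lambda)=\sum_{\sqrt{\lambda_i}\le\lambda}\phi_i(x)\phi_i(y),
\qquad x,y\in X.
$$
On the diagonal, one defines the {\it remainder} $R_x$ and the {\it
oscillatory error term} $R_x^{osc}$ by
\begin{equation}\label{Weyl}
\begin{aligned}
N_{x,x}(\lambda)&=\frac{\lambda^n}{(4\pi)^{n/2}\,\Gamma(\frac n2+1)}
+R_x(\lambda)\\
&=\frac1{(4\pi)^{n/2}}\sum_{j=0}^{[\frac{n-1}2]}
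\frac{a_j(x)\,\lambda^{n-2j}}{\Gamma(\frac n2-j+1)}+R_x^{osc}(\lambda),
\end{aligned}
\end{equation}
where $a_j(x)$ are the local heat invariants. Both error terms are
$O(\lambda^{n-1})$ by \cite{H1}. For $g>0$, the notation $f=\Omega(g)$
stands for $\limsup_{\lambda\to\infty}|f(\lambda)|/g(\lambda)>0$.

\subsection{The pressure exponent}
The following notions are needed only to state the theorem of Jakobson
and Polterovich and to compare it with ours. Let $G^t$ be the geodesic
flow on $SX$, let $E^u$ be its unstable bundle, and set
$\cH=\frac{d}{dt}\big|_{t=0}\log\det dG^t|_{E^u}$. The pressure of a
continuous function $f$ on $SX$ is
$$
P(f)=\sup_\mu\Big(h_\mu+\int f\,d\mu\Big),
$$
where $\mu$ runs over invariant probability measures and $h_\mu$ is the
entropy of $\mu$. The topological entropy is $h=P(0)>0$, and $P(-\cH)=0$
by \cite{BR}. Taking the supremum in the identity
$h_\mu-\frac12\int\cH\,d\mu=\frac12h_\mu+\frac12(h_\mu-\int\cH\,d\mu)$
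gives
\begin{equation}\label{half}
\frac{P(-\cH/2)}{h}\le\frac12.
\end{equation}

\subsection{Estimates in negative curvature}
Our aim is a simple proof of the main results of \cite{JP}, Theorems
1.4.1 and 1.4.3 there, which we state together.

\begin{theorem}[Jakobson--Polterovich]\label{thm:JP}
Let $\delta>0$ and $x,y\in X$, $x\ne y$.

(i) Each of $N_{x,y}(\lambda)$, $R_x^{osc}(\lambda)$ and, if $n=2,3$,
$R_x(\lambda)$ is
$$
\Omega\Big(\lambda^{\frac{n-1}2}
(\log\lambda)^{\frac{P(-\cH/2)}h-\delta}\Big).
$$

(ii) If $n\ge4$, then $R_x(\lambda)=\Omega(\lambda^{n-2})$.
\end{theorem}

All three bounds in (i) follow from one estimate, which contains no
dynamical quantities.

\begin{theorem}\label{main}
For all $x,y\in X$, equal or not, and for every polynomial $p$,
\begin{equation}\label{bound}
N_{x,y}(\lambda)-p(\lambda)=\Omega\left(\lambda^{\frac{n-1}2}\,
\frac{\sqrt{\log\lambda}}{\log\log\lambda}\right).
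\end{equation}
\end{theorem}

Theorem \ref{main} is proved in section \ref{pf:main}, and Theorem
\ref{thm:JP} is deduced in section \ref{pf:JP}.

\begin{remark}
If equality holds in \eqref{half}, then the equilibrium state of $-\cH/2$
is also an equilibrium state of both $0$ and $-\cH$. The Liouville measure
then has maximal entropy, which for $n=2$ forces constant curvature
\cite{Kat}. Thus \eqref{bound} improves the exponent in Theorem
\ref{thm:JP} (i) on every surface of nonconstant negative curvature.
\end{remark}

\subsection{Discussion}
Lower bounds for $R_x$ on negatively curved surfaces go back to the thesis
of Karnaukh \cite{K}, which was developed in \cite{JP}. The method of
\cite{JP} was adapted to the integrated remainder on surfaces in
\cite{JPT}. Growth of $N_{x,y}$ on average and almost everywhere is
studied in \cite{LPS} and \cite{Dim}. We know of no earlier proof of
Theorem \ref{thm:JP} other than the one in \cite{JP}. That paper also
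contains weaker bounds for manifolds with no curvature assumption, which
we do not discuss.

As in \cite{K} and \cite{JP}, the wave equation leads to a trigonometric
sum $\sum b_\omega e^{-i\lambda r_\omega}$ over geodesic segments from $x$
to $y$, with lengths $r_\omega$ and amplitudes $b_\omega\ge0$. In
\cite{JP} all the phases are aligned by the box principle, so a lower
bound for $\sum b_\omega$ is required. It is obtained by comparing
$b_\omega$ with unstable Jacobians, passing from segments to closed
geodesics, and applying the weighted asymptotics for closed orbits of an
Anosov flow. The dimensions $n\equiv3\pmod4$ need a further Diophantine
argument, and on the diagonal the singularity at $t=0$ has to be computed
and subtracted.

The point of the present proof is that a lower bound for $\sum b_\omega^2$
is enough, and that this sum is much easier to estimate. Indeed,
$b_\omega^2$ is essentially the reciprocal of the volume density in polar
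coordinates, whose integral over a spherical shell is known exactly. The
$2m$-th moment of the trigonometric sum then produces values exceeding
$(\sum b_\omega^2)^{1/2}$ by a factor of order $\sqrt m$. In addition, we
use a complex test function supported in $t>0$. This removes both the
dependence on $n$ modulo $4$ and the singularity at $t=0$.

Several ingredients are borrowed. Proposition \ref{prop:heat} and its
proof are from \cite[section 2.1]{JP}, and Lemma \ref{above} is a variant
of the integration by parts in \cite{K} and \cite[section 2.3]{JP}. Test
functions vanishing near $t=0$ are standard, see \cite{DG}, \cite{JPT}.
Lemma \ref{grad} is a form of bounded distortion, and Proposition
\ref{squares} is a pointwise relative of the sum rule of Hannay and Ozorio
de Almeida \cite{HO}. Lemma \ref{moments} combines two classical devices:
high moments, used for $\Omega$-theorems by Selberg \cite{Sel}, and
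Wiener's trick of discarding terms against a kernel with nonnegative
Fourier transform, see \cite[Chapter 7]{Mon}. Positivity of coefficients
plays a similar role in the divisor and circle problems, see \cite{Sou},
\cite{Lam} and the references there. Apart from textbook facts, the proof
of Theorem \ref{main} quotes only B\'erard's form of the Hadamard
parametrix, which is also the starting point of \cite{JP}.

\section{Heat kernel and wave kernel}
Multiplying the metric by $\rho^2$ turns $N_{x,y}(\lambda)$ into
$\rho^{-n}N_{x,y}(\rho\lambda)$. We may therefore assume that the
sectional curvatures lie in $[-K_1^2,-1]$. The points $x,y$ are fixed from
now on. The letters $c,C$ denote positive constants which may change from
line to line and never depend on the parameters $\lambda,T,m$.

\subsection{The heat kernel bound}
\begin{prop}\label{prop:heat}
$R_x(\lambda)=\Omega(\lambda^{n-2})$.
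\end{prop}
\noindent{\bf Proof.} Let $\tau(x)<0$ be the scalar curvature. The heat
kernel expansion \cite{BGM} reads, as $t\to0^+$,
$$
\int_0^\infty2t\eta\,e^{-t\eta^2}N_{x,x}(\eta)\,d\eta
=\sum_ie^{-\lambda_it}\phi_i(x)^2
=(4\pi t)^{-\frac n2}\Big(1+\frac{\tau(x)}6\,t+O(t^2)\Big).
$$
The leading term of \eqref{Weyl} contributes exactly $(4\pi t)^{-n/2}$ to
the integral. Hence the contribution of $R_x$ is asymptotic to a nonzero
multiple of $t^{1-n/2}$. If $R_x(\eta)$ were $o(\eta^{n-2})$, this
contribution would be $o(t^{1-n/2})$. \qed

\subsection{A one-sided Fourier transform of the wave kernel}
Fix $\psi\in C_0^\infty((1,4))$ with $0\le\psi\le1$ and $\psi=1$ on
$[2,3]$, and write $\widehat\psi(s)=\int e^{-ist}\psi(t)\,dt$. For
$\lambda,T\ge1$ set
$$
k_{\lambda,T}=\int\psi(t/T)\,e^{-i\lambda t}\,e(t,x,y)\,dt,\qquad
e(t,x,y)=\sum_i\cos(t\sqrt{\lambda_i})\,\phi_i(x)\phi_i(y).
$$
Denote by $f(\lambda)=\lambda^{\frac{n-1}2}\sqrt{\log\lambda}/
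\log\log\lambda$ the function appearing in \eqref{bound}.

\begin{lemma}\label{above}
Suppose that $N_{x,y}(\lambda)-p(\lambda)=o(f(\lambda))$ for some
polynomial $p$. Then $k_{\lambda,T}/T=o(f(\lambda))$ as
$\lambda\to\infty$, uniformly in $T\ge1$.
\end{lemma}
\noindent{\bf Proof.} Let $N$ be the odd extension of $N_{x,y}$ from
$(0,\infty)$ to $\reals$. By the Cauchy--Schwarz inequality and
\eqref{Weyl}, its variation on $[-\eta,\eta]$ is $O(1+\eta^n)$. Writing the
cosine as a sum of exponentials and integrating by parts, we get
$$
k_{\lambda,T}=\frac T2\int_{\reals}\widehat\psi(T(\lambda-\eta))\,dN(\eta)
=\frac T2\int_{\reals}\widehat\psi\,'(s)\,N(\lambda-s/T)\,ds.
$$
Since $\psi$ vanishes near $0$, all moments of $\widehat\psi\,'$ vanish.
We may thus replace $N$ by $N-p$ in the last integral. For
$|s|\le\lambda/2$ the point $\lambda-s/T$ lies in
$[\lambda/2,3\lambda/2]$, so these $s$ contribute $o(f(\lambda))$ to the
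integral. For $|s|>\lambda/2$ we have $|\lambda-s/T|\le3|s|$. As $N-p$
grows polynomially and $\widehat\psi\,'$ decays rapidly, these $s$
contribute $O(1)$. \qed

\subsection{Parametrix and pretrace formula}
Let $M$ be the universal cover of $X$ and $\Gamma$ the deck group. Choose
lifts of $x,y$ and denote them by the same letters. Put $r=d(x,\cdot)$ and
$r_\omega=r(\omega y)$ for $\omega\in\Gamma$. Geodesic polar coordinates
centered at $x$ are global on $M$, and we define the function $J>0$ on
$M\setminus\{x\}$ by
$$
d\vol=J\,dr\,d\theta,
$$
where $d\theta$ is the standard measure on the unit sphere $S^{n-1}$ of
$T_xM$. Small balls of a fixed radius about the points $\omega y$ are
disjoint, so volume comparison gives
\begin{equation}\label{count}
\#\{\omega\in\Gamma:\ r_\omega\le4T\}\le e^{CT},\qquad T\ge1.
\end{equation}

Let $\chi_+^\alpha(s)=s_+^\alpha/\Gamma(\alpha+1)$, extended to all
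$\alpha$ as a distribution by analytic continuation. We use the following
result of B\'erard \cite[Proposition 27 and section 39]{Ber}, see also
\cite[sections 2.4 and 3.6]{Sog}. There exist an integer $\ell$ and smooth
functions $u_0,\dots,u_\ell$ on $M$ such that
$$
u_0=(r^{n-1}/J)^{1/2},\qquad |u_j|\le Ce^{Cr},
$$
and, in the sense of distributions in $t>0$,
\begin{equation}\label{param}
e(t,x,y)=\pi^{-\frac{n-1}2}\sum_{\omega\in\Gamma}\sum_{j=0}^\ell
u_j(\omega y)\,t\,\chi_+^{j-\frac{n+1}2}(t^2-r_\omega^2)+\mathcal E(t),
\end{equation}
where $\mathcal E$ is a function satisfying $|\mathcal E(t)|\le Ce^{Ct}$
for $t\ge1$. Numerical factors have been absorbed into $u_j$, $j\ge1$.

\begin{prop}\label{pretrace}
Uniformly in $\lambda,T\ge1$,
$$
k_{\lambda,T}=\frac12\Big(\frac{i\lambda}{2\pi}\Big)^{\frac{n-1}2}
\Big(F_T(\lambda)+O\big(e^{CT}\lambda^{-1/2}\big)\Big),
$$
where
\begin{equation}\label{F}
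F_T(\lambda)=\sum_{T\le r_\omega\le4T}b_\omega e^{-i\lambda r_\omega},
\qquad b_\omega=\frac{\psi(r_\omega/T)}{\sqrt{J(\omega y)}}\ge0.
\end{equation}
\end{prop}
\noindent{\bf Proof.} For fixed $\alpha\in\reals$ and any
$q\in C_0^\infty(\reals)$,
\begin{equation}\label{erd}
\int e^{-i\lambda t}q(t)\,\chi_+^\alpha(t-r)\,dt
=(i\lambda)^{-\alpha-1}e^{-i\lambda r}
\big(q(r)+O(\|q(r+\cdot)\|/\lambda)\big),
\end{equation}
where $\|\cdot\|$ is a Schwartz seminorm depending only on $\alpha$. To
see this, translate to $r=0$. The Fourier transform of $\chi_+^\alpha$ is
a tempered distribution equal to $(i\eta)^{-\alpha-1}$ for $\eta>0$
\cite[Example 7.1.17]{H2}, and the integral is its pairing with
$\widehat q(\lambda-\eta)/2\pi$. A smooth cutoff to
$|\eta-\lambda|\le\lambda/2$ costs $O(\lambda^{-\infty})$, and on this
interval
$(i\eta)^{-\alpha-1}=(i\lambda)^{-\alpha-1}(1+O(|\eta-\lambda|/\lambda))$.
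This proves \eqref{erd}.

Now substitute \eqref{param} into the definition of $k_{\lambda,T}$. For
$t>0$ and $r\ge0$ we have
$\chi_+^\alpha(t^2-r^2)=(t+r)^\alpha\chi_+^\alpha(t-r)$, so the terms with
$r_\omega>4T$ vanish. To each remaining term apply \eqref{erd} with
$$
r=r_\omega,\qquad\alpha=j-\tfrac{n+1}2,\qquad
q(t)=\psi(t/T)\,t\,(t+r)^\alpha.
$$
Since $q$ is supported in $[T,4T]$ and $0\le r\le4T$, the seminorm in
\eqref{erd} is $O(T^C)$. If $r_\omega<T$, in particular if $r_\omega=0$,
then $q(r_\omega)=0$. If $T\le r_\omega\le4T$, the leading term for $j=0$
is
$$
\pi^{-\frac{n-1}2}u_0(\omega y)\,(i\lambda)^{\frac{n-1}2}
e^{-i\lambda r_\omega}\,
\frac{\psi(r_\omega/T)\,r_\omega}{(2r_\omega)^{\frac{n+1}2}}
=\frac12\Big(\frac{i\lambda}{2\pi}\Big)^{\frac{n-1}2}
b_\omega e^{-i\lambda r_\omega}.
$$
By \eqref{count} and the bounds on $u_j$, the errors for $j=0$ and all the
terms with $j\ge1$ add up to $O(e^{CT}\lambda^{\frac{n-3}2})$. Finally,
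$\mathcal E$ contributes $O(e^{CT})$, which is
$O(e^{CT}\lambda^{\frac{n-2}2})$ because $n\ge2$. \qed

\section{Sums over geodesic segments}
\subsection{The volume density}
Let $\nu=\nabla r$, and let $U=\nabla\nu$ be the Hessian of $r$, viewed as
a symmetric endomorphism of $TM$. A prime will denote $\nabla_\nu$, and
$\cR$ is the curvature tensor. Recall that (see \cite{Pet})
\begin{equation}\label{ric}
U\nu=0,\qquad(\log J)'=\tr U,\qquad U'+U^2+\cR(\cdot,\nu)\nu=0.
\end{equation}
By Hessian comparison, the eigenvalues of $U$ on $\nu^\perp$ lie between
$\coth r$ and $K_1\coth(K_1r)$. For $r\ge1$ they therefore lie in $[1,C]$.
In particular $(\log J)'\ge1$, and
\begin{equation}\label{Jlow}
J\ge ce^{r}\qquad\text{for }r\ge1.
\end{equation}

\begin{lemma}\label{grad}
The gradient of $\log J$ is bounded on $\{r\ge1\}$.
\end{lemma}
\noindent{\bf Proof.} The radial derivative $\tr U$ is bounded. Any
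nonzero vector orthogonal to $\nu$ is a value of an angular coordinate
field $Y$ in suitable polar coordinates. We work along the radial geodesic
through the given point, for $r\ge1$. Since $[\nu,Y]=0$, we have
$Y'=\nabla_Y\nu=UY$. Hence $|Y|'\ge|Y|$, and so
\begin{equation}\label{Y}
|Y(1)|+\int_1^r|Y(t)|\,dt\le|Y(r)|.
\end{equation}
Put $V=\nabla_YU$. Differentiating the last equation of \eqref{ric} along
$Y$ and commuting the derivatives, we find
$$
V'+UV+VU=[\cR(\nu,Y),U]-\nabla_Y\big(\cR(\cdot,\nu)\nu\big).
$$
The right-hand side is $O(|Y|)$, because $\nabla_Y\nu=UY$ and the tensors
$U$, $\cR$, $\nabla\cR$ are bounded. Since $U\ge0$, we have
$\langle UV+VU,V\rangle\ge0$ in the Hilbert--Schmidt inner product.
Therefore $(|V|^2)'\le C|Y||V|$.

The sphere $\{r=1\}$ is compact, so on it $|V|+|Y\log J|\le C|Y|$. By
\eqref{Y},
$$
|V(r)|\le|V(1)|+C\int_1^r|Y(t)|\,dt\le C|Y(r)|.
$$
Finally, $(Y\log J)'=Y(\tr U)=\tr V=O(|Y|)$. Integrating and using
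\eqref{Y} once more, we obtain $|Y\log J|\le C|Y|$ for all $r\ge1$. \qed

\subsection{The sum of squares of the amplitudes}
\begin{prop}\label{squares}
For all sufficiently large $T$, the coefficients in \eqref{F} satisfy
$$
\sum_\omega b_\omega^2\ge cT,\qquad\max_\omega b_\omega^2\le Ce^{-T}.
$$
\end{prop}
\noindent{\bf Proof.} The second bound follows from \eqref{Jlow}. For the
first, let $D$ be the diameter of $X$. The shell
$\Sigma=\{2T+D\le r\le3T-D\}$ is covered by the closed balls
$B(\omega y,D)$ with $2T\le r_\omega\le3T$. These balls have equal volumes
and lie in $\{r\ge1\}$. By Lemma \ref{grad}, $1/J\le C/J(\omega y)$ on
$B(\omega y,D)$. Consequently,
$$
(T-2D)\vol(S^{n-1})=\int_\Sigma\frac{d\vol}J
\le C\sum_{2T\le r_\omega\le3T}\frac1{J(\omega y)}
\le C\sum_\omega b_\omega^2,
$$
where the last step uses $\psi=1$ on $[2,3]$. \qed

\section{Proof of the main results}
\subsection{High moments}
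The next lemma makes no assumption on the frequencies, which may coincide
or satisfy linear relations.

\begin{lemma}\label{moments}
Let $F(\lambda)=\sum_{j=1}^Qb_je^{-i\lambda r_j}$ with $b_j\ge0$ and
$r_j\in\reals$, and put $S=\sum b_j^2$. Let $m\ge1$ be an integer such
that $2mb_j^2\le S$ for all $j$. Then for every $A>0$ there exists
$\lambda\in[A,\,4A(6Q)^m]$ with
$$
|F(\lambda)|^2\ge\frac{mS}{12}.
$$
\end{lemma}
\noindent{\bf Proof.} Set $B=4A(6Q)^m$ and consider the probability
density $w(\lambda)=B^{-1}(1-|\lambda|/B)_+$. Its Fourier transform
$\widehat w(s)=\big(\frac{\sin(Bs/2)}{Bs/2}\big)^2$ is nonnegative, so all
the terms in
$$
\int|F|^{2m}w\,d\lambda=
\sum_{\substack{j_1,\dots,j_m\\ l_1,\dots,l_m}}
b_{j_1}\cdots b_{j_m}b_{l_1}\cdots b_{l_m}\,
\widehat w\Big(\sum_{k=1}^m(r_{j_k}-r_{l_k})\Big)
$$
are nonnegative. Keep only those in which $j_1,\dots,j_m$ are distinct and
$l_1,\dots,l_m$ is a permutation of them. Since $\widehat w(0)=1$, this
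gives
$$
\int|F|^{2m}w\,d\lambda\ge m!\sum_{j_1,\dots,j_m\ \text{distinct}}
b_{j_1}^2\cdots b_{j_m}^2\ge m!\Big(\frac S2\Big)^m
\ge\Big(\frac{mS}6\Big)^m.
$$
Here we summed over one index at a time: each sum omits fewer than $m$
terms of $S$, and so is at least $S/2$. We also used $m!\ge(m/3)^m$.

By the Cauchy--Schwarz inequality $|F|^2\le QS$, so the interval
$|\lambda|<A$ contributes at most $(2A/B)(QS)^m=\frac12(S/6)^m$ to the
integral. Hence $|F(\lambda)|^{2m}\ge\frac12(mS/6)^m$ at some point with
$A\le|\lambda|\le B$. It remains to take $m$-th roots and to note that
$|F|$ is even. \qed

\subsection{Proof of Theorem \ref{main}}\label{pf:main}
Let $m$ be a large integer and $T=\log m$. By \eqref{count} and
Proposition \ref{squares}, the sum $F_T$ has $Q\le e^{CT}$ terms, and
$$
2mb_\omega^2\le C,\qquad S=\sum b_\omega^2\ge cT.
$$
Thus Lemma \ref{moments} applies once $m$ is large enough. With $A=e^m$ it
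provides $\lambda=\lambda(m)$ such that
$$
m\le\log\lambda\le CmT,\qquad
|F_T(\lambda)|\ge c\sqrt{mT}\ge c\sqrt{\log\lambda}.
$$
The error in Proposition \ref{pretrace} tends to zero, because
$e^{CT}\lambda^{-1/2}\le m^Ce^{-m/2}$. Since also $T\le\log\log\lambda$, we
conclude that
$$
\frac{|k_{\lambda,T}|}T\ge
c\,\lambda^{\frac{n-1}2}\frac{\sqrt{\log\lambda}}{\log\log\lambda}
=c\,f(\lambda)
$$
along the sequence $\lambda(m)\to\infty$. By Lemma \ref{above}, there is
no polynomial $p$ for which $N_{x,y}-p=o(f)$. This is \eqref{bound}. \qed

\subsection{Proof of Theorem \ref{thm:JP}}\label{pf:JP}
By \eqref{Weyl}, each of the functions $N_{x,y}$, $R_x$ and $R_x^{osc}$
has the form considered in Theorem \ref{main}. By \eqref{half}, for every
$\delta>0$ and large $\lambda$,
$$
(\log\lambda)^{\frac{P(-\cH/2)}h-\delta}\le(\log\lambda)^{\frac12-\delta}
\le\frac{\sqrt{\log\lambda}}{\log\log\lambda}.
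$$
This proves (i). Part (ii) is Proposition \ref{prop:heat}. \qed

\end{document}
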